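\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\sigma}
\newcommand{\cb}{\bar c}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}}

\title{\Large\bf Traveling waves of tumor growth models with nutrient\\ for all pressure exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mechanical models of tumor growth couple a porous medium equation with pressure $p=n^\gamma$, or its Hele-Shaw limit $\gamma=\infty$, to a diffusion equation for a nutrient. Cells multiply when the nutrient concentration exceeds a level $\cb$ and die otherwise. Perthame, Tang and Vauchelet constructed traveling waves with a necrotic core for $\gamma=\infty$ and a constant death rate. They left open the cases of general nonlinearities and of finite $\gamma$.

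We settle both. For every $\gamma\in(0,\infty]$, {\it in vitro} as well as {\it in vivo}, a wave with a sharp front exists if and only if the nutrient supply is larger than $\cb$. When the consumption is monotone, the Hele-Shaw wave is unique, its speed increases with the supply, and it is the limit of the waves with finite $\gamma$. In contrast, for each finite $\gamma$ there are $C^1$ increasing growth rates which admit two sharp waves with different speeds.
\end{abstract}

\noindent{\bf Key words:} tumor growth; traveling waves; porous medium equation; Hele-Shaw model.\\
{\bf Mathematical Classification numbers:} 35C07; 35K65; 76D27; 92C50.

\section{Introduction}

A tumor which is large enough cannot feed its interior. It then advances as a layer of dividing cells, which leaves a necrotic region behind. A standard description of this regime uses a cell density $n$, transported by the gradient of a pressure $p$, and a nutrient concentration $c$:
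\begin{equation}\label{model}
\partial_t n-{\rm div}(n\nabla p)=nG(c),\qquad -\Delta c+\Psi(n,c)=0\quad\hbox{in }\{n>0\}.
\end{equation}
The growth rate $G$ is negative below a level $\cb>0$ and positive above it. The term $\Psi$ is the consumption, typically $\Psi=\psi(n)c$. The pressure law is
\begin{equation}\label{law}
p=n^\gamma\quad\hbox{if }0<\gamma<\infty,\qquad\qquad 0\le n\le1,\quad p\ge0,\quad p(1-n)=0\quad\hbox{if }\gamma=\infty .
\end{equation}
The second case is the Hele-Shaw model. For its derivation from the first one, see \cite{PQV,DP,GKM}. The nutrient comes from the healthy region $\{n=0\}$, with a supply level $c_B>0$. In this region $c=c_B$ for the {\it in vitro} model, and $-\Delta c=c_B-c$ for the {\it in vivo} model.

Traveling waves for this system were first constructed by Perthame, Tang and Vauchelet \cite{PTV}. They take $\gamma=\infty$, $\Psi=\psi(n)c$, and $G$ equal to a negative constant on $[0,\cb)$, so that the density in the necrotic core is an explicit exponential. They prove existence when $\cb<c_B$ {\it in vitro} and when $\cb<c_B/2$ {\it in vivo}. They obtain uniqueness for an example with piecewise constant $G$ and $\psi$. Existence for general nonlinearities and for finite $\gamma$ is stated as an open problem in their conclusion.

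Dou, Shen and Zhou \cite{DSZ} describe the necrotic core through an obstacle problem for the pressure, in line with \cite{GKM}. For the piecewise constant example, they connect the large time dynamics with the wave of \cite{PTV}. They also build Hele-Shaw waves with a nonzero density ahead of the front. The instability of the front and the existence of nonplanar waves are studied in \cite{FTXZ,FHLZ}, for a positive growth rate and thus without necrosis. For degenerate diffusion, sharp fronts are well understood in the scalar Fisher--KPP equation \cite{SM}, and their incompressible limit is analyzed in \cite{DLP}. Fronts are also known for systems of bacteria and nutrient without mortality \cite{SMSA,MS}. To our knowledge, the problem of \cite{PTV} has remained open.

This paper answers it, and decides the companion question of uniqueness. In Section~\ref{sec:profile} we define the waves and derive their shape. In Section~\ref{sec:exist} we prove that, for all $\gamma\in(0,\infty]$ and for both nutrient models, a wave exists exactly when $c_B>\cb$. The function $G$ is only assumed to be nondecreasing, and $\Psi$ need not be linear in $c$. In particular the factor $1/2$ of \cite{PTV} is removed. Section~\ref{sec:HS} shows that the Hele-Shaw wave is unique when $\Psi$ is monotone. Section~\ref{sec:multi} shows that this uniqueness statement is false for every finite $\gamma$, whatever the consumption.

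\section{Profile of the traveling waves}\label{sec:profile}

We assume throughout that
\begin{equation}\label{hypG}
G:[0,\infty)\to\R\ \hbox{ is nondecreasing},\qquad G<0\ \hbox{ on }[0,\cb),\qquad G>0\ \hbox{ on }(\cb,\infty),
\end{equation}
and that $\Psi$ is locally Lipschitz on $[0,\infty)^2$, with
\begin{equation}\label{hypPsi}
\Psi(0,c)=\Psi(n,0)=0,\qquad \Psi>0\ \hbox{ on }(0,\infty)^2,\qquad \inf_{n\ge1,\ \cb\le c\le c_B}\Psi(n,c)>0 .
\end{equation}
Jumps of $G$ are allowed. When $\gamma=\infty$, the last condition is no restriction, since $\Psi$ may be replaced by $\Psi(\min(n,1),c)$. Hence these assumptions contain those of Theorems 3.1 and 4.1 in \cite{PTV}. When $c_B>\cb$ we write
$$
D=c_B-\cb,\qquad \kappa(\theta)=\inf\{\Psi(n,c):\ n\ge\theta,\ \cb\le c\le c_B\}>0\quad(\theta>0).
$$

We look for solutions which depend on $y=\sg t-x\cdot{\bf e}$, where ${\bf e}$ is a unit vector, and for which the tumor is $\{y>0\}$. {\it In vivo}, the bounded solution on $\{y<0\}$ is $c=c_B-(c_B-c(0))e^{y}$, and the continuity of $c'$ gives $c(0)-c'(0)=c_B$. The two nutrient models are thus the cases $\beta=0$ and $\beta=1$ of the condition $c(0)-\beta c'(0)=c_B$. We allow any $\beta\ge0$. We set
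$$
P=\frac{\gamma}{\gamma+1}\,n^{\gamma+1}\quad(\gamma<\infty),\qquad P=p\quad(\gamma=\infty),
$$
so that $np'=P'$. The equation for $n$ reads $\sg n'-P''=nG(c)$ in the sense of distributions on $\R$, and it can be integrated once.

Accordingly, a {\em wave} is a speed $\sg>0$ together with bounded nonnegative functions $n,p,c$ on $(0,\infty)$ which satisfy \eqref{law} and, almost everywhere,
\begin{equation}\label{TW}
\left\{\begin{array}{ll}
\sg n-P'=J,\qquad J(y):=\displaystyle\int_0^y nG(c),\qquad & P(0)=0,\quad n>0,\quad n(\infty)=0,\\[3mm]
c''=\Psi(n,c), & c(0)-\beta c'(0)=c_B .
\end{array}\right.
\end{equation}
Here $P$ is locally Lipschitz on $[0,\infty)$ and $c\in W^{2,\infty}(0,\infty)$. No monotonicity is imposed.

\begin{lemma}\label{lem:shape}
Every wave has the following properties.

\noindent{\rm(a)} We have $c>0$, $c'<0$, $c'(\infty)=0$, and $c(\ell)=\cb$ for some $\ell>0$. The function $J$ increases on $[0,\ell]$ and decreases to $0$ on $[\ell,\infty)$. In particular $\cb<c(0)\le c_B$.

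\noindent{\rm(b)} If $\gamma<\infty$, then $p'(0)=\sg$, and there is $y_*\in(0,\ell)$ such that $n$ increases on $(0,y_*)$ and decreases on $(y_*,\infty)$.

\noindent{\rm(c)} If $\gamma=\infty$, there is $R>\ell$ such that $\{p>0\}=(0,R)$ and
\begin{gather}
-p''=G(c)\ \hbox{ on }(0,R),\qquad p(0)=p(R)=0,\quad p'(0)=\sg,\quad p'(R^-)=0,\label{rim}\\
n=1\ \hbox{ on }(0,R],\qquad n(y)=\exp\Big(\frac1\sg\int_R^yG(c)\Big)\ \hbox{ for }y>R.\label{tail}
\end{gather}
\end{lemma}

Up to the change of variable $x=R-y$, \eqref{rim}--\eqref{tail} is the free boundary problem of \cite{PTV}. The condition $p'(R^-)=0$ is deduced there from $p\ge0$, and we use the same idea.

\begin{proof}
(a) Since $c$ is convex and bounded, it is nonincreasing and $c'(\infty)=0$. If $c$ vanished at a point, so would $c'$. As $0\le c''\le Lc$ for some constant $L$, this would give $c\equiv0$, in contradiction with $c_B>0$. Thus $c>0$, $c''>0$ and $c'<0$.

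The sign of $G(c)$ changes at most once, so $J$ has a limit in $[-\infty,\infty]$. This limit is $0$, because $P'=\sg n-J$, $n\to0$ and $P$ is bounded. Since $J(0)=0$ as well, the sign of $G(c)$ does change, which proves (a).

(b) The function $Z=P'=\sg n-J$ satisfies $n'=Z/(\gamma p)$. Therefore
\begin{equation}\label{Z}
\big(e^{-\Phi}Z\big)'=-e^{-\Phi}\,nG(c),\qquad\hbox{where }\ \Phi'=\frac{\sg}{\gamma p}.
\end{equation}
So $e^{-\Phi}Z$ decreases while $c>\cb$ and increases afterwards. If $Z\ge0$ at a point of $[\ell,\infty)$, then $n$ increases from there on, which is excluded. On the other hand, $Z>0$ at points arbitrarily close to $0$. This gives $y_*$. On $(0,y_*)$ we have $0\le J/n\le G(c_B)\,y$. Hence $p'=\sg-J/n$ tends to $\sg$ as $y\to0$.

(c) Almost everywhere, $p'=\sg-J$ on $\{p>0\}$, while $p'=0$ and $\sg n=J$ on $\{p=0\}$. Thus $p$ is nondecreasing on every interval where $J\le\sg$. It cannot vanish on an interval $(0,\delta)$, since $\sg J'=G(c)J$ and $J(0)=0$ would give $J=0$ there. So $p>0$ on a maximal interval $(0,R)$. We have $R<\infty$, because $n<1$, and hence $p=0$, for large $y$.

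Since $p(R)=0$, we have $J>\sg$ at points of $(0,R)$ arbitrarily close to $R$. If $J(R)>\sg$, then $p'\le\sg-J<0$ just after $R$, which contradicts $p\ge0$. Hence $J(R)=\sg$, $R>\ell$, and $J<\sg$ on $(R,\infty)$. On this interval $p$ is nondecreasing, and therefore zero. Both \eqref{rim} and \eqref{tail} follow.
\end{proof}

\section{Traveling waves {\it in vitro} and {\it in vivo}}\label{sec:exist}

\subsection{Existence for all pressure exponents}

\begin{theorem}\label{th:exist}
Assume \eqref{hypG}--\eqref{hypPsi}, and let $\gamma\in(0,\infty]$ and $\beta\ge0$. A wave exists if and only if $c_B>\cb$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:shape}. Let $c_B>\cb$. We use a topological shooting argument, in the spirit of Wa\.zewski's method, with two parameters: the speed and the nutrient flux at the front. Three lemmas needed along the way are proved in Section~\ref{sec:tech}.

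\step{Step 1. Shooting from the front.}
Let $\gamma<\infty$. For $c<0$ we set $G(c)=G(0)$ and $\Psi(n,c)=0$. Given $\sg>0$ and $q>0$ with $\beta q<D$, we consider
\begin{equation}\label{IVP}
\left\{\begin{array}{l}
p'=\sg-J/n,\qquad J'=nG(c),\qquad c'=-v,\qquad v'=-\Psi(n,c),\qquad n=p^{1/\gamma},\\[2mm]
p(0)=J(0)=0,\qquad p'(0)=\sg,\qquad c(0)=c_B-\beta q,\qquad v(0)=q.
\end{array}\right.
\end{equation}
A {\em trajectory} is a solution on an interval $(0,Y)$ where $n,J,v>0$, such that either $Y=\infty$ or one of $n,J,v$ tends to $0$ at $Y$. A trajectory satisfies \eqref{Z} and
\begin{equation}\label{easy}
p(y)\le\sg y,\qquad P'\le\sg n,\qquad c(y)\ge c(0)-qy .
\end{equation}
We claim that the {\em exit value}
$$
E=\lim_{y\to Y}\,(n,J,v)(y)=:\big(n(Y),J(Y),v(Y)\big)\in[0,\infty)^3
$$
exists, and that
\begin{equation}\label{exit}
n(Y)=J(Y)=0\quad\Longleftrightarrow\quad Y=\infty .
\end{equation}

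Suppose first that $Y<\infty$. Then $n$ is bounded, so $P,J,v$ have bounded derivatives and $E$ exists. If $n(Y)=J(Y)=0$, then $c(\ell)=\cb$ for some $\ell<Y$, and \eqref{Z} forces $Z<0$ on $[\ell,Y)$. Thus $n<J/\sg$ and $J'\ge-|G(0)|J/\sg$ on this interval, which contradicts $J(Y)=0$.

Suppose now that $Y=\infty$. By \eqref{Z}, $n$ is eventually monotone. Assume that $n\ge\theta>0$ for large $y$. If $c\ge\cb$ everywhere, then $v'\le-\kappa(\theta)$ for large $y$. Otherwise $J'$ is eventually smaller than a negative constant. Both cases are impossible, so $n\to0$. As in Lemma~\ref{lem:shape}(a), it follows that $J\to0$, and hence that $c<\cb$ for large $y$. Finally, $v$ is nonincreasing and has a limit. The claim is proved.

At least one component of $E$ always vanishes. If $E=0$, then $Y=\infty$. Moreover $c>0$, since $v$ would stay equal to a positive constant after a zero of $c$. So the trajectory is a wave. Conversely, by Lemma~\ref{lem:shape}, every wave is a trajectory with $q=-c'(0)$ and $E=0$.

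\step{Step 2. The fixed point argument.}
Assume that $\gamma<\infty$ and that $G$ is locally Lipschitz. Let $Q=[\sg_-,\sg_+]\times[q_-,q_+]$ be the rectangle given by Lemma~\ref{lem:est}. By Lemma~\ref{lem:cont}, $E=(E_1,E_2,E_3)$ is a continuous function of $(\sg,q)\in Q$. We split $\partial Q$ into the three arcs
$$
\Gamma_1=\{\sg=\sg_+\},\qquad\Gamma_2=\{\sg=\sg_-\}\cup\{q=q_-\},\qquad\Gamma_3=\{q=q_+\}.
$$
Lemma~\ref{lem:est} says that $E_i>0$ on $\Gamma_i$. By a homeomorphism, we identify $Q$ with the triangle $T=\{\lambda\in[0,\infty)^3:\lambda_1+\lambda_2+\lambda_3=1\}$, in such a way that $\Gamma_i$ is the side $\{\lambda_i=0\}$.

If $E$ had no zero, the map $E/(E_1+E_2+E_3)$ would send $T$ continuously into $\partial T$. By Brouwer's theorem it would have a fixed point $\lambda$. Then $\lambda_i=0$ for some $i$, which means both that $\lambda\in\Gamma_i$ and that $E_i(\lambda)=0$. This is a contradiction. Hence there is a wave with $(\sg,q)\in Q$.

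\step{Step 3. General growth rates and the Hele-Shaw case.}
The value $G(\cb)$ plays no role, and we set it to $0$. For $k\ge1$ define
$$
G_k(c)=\inf_{s\ge\cb}\big(G(s)+k(c-s)^+\big)\quad(c\ge\cb),\qquad
G_k(c)=\sup_{0\le s\le\cb}\big(G(s)-k(s-c)^+\big)\quad(c\le\cb).
$$
These functions are Lipschitz and satisfy \eqref{hypG} and $|G_1|\le|G_k|\le|G|$. They converge to $G$ at its points of continuity. Take $\gamma_k=\gamma$ if $\gamma<\infty$, and $\gamma_k=k$ otherwise. Step 2 gives a wave for $(\gamma_k,G_k)$, and Lemma~\ref{lem:comp} gives a wave for $(\gamma,G)$.
\end{proof}

\begin{remark}
In the {\it in vivo} simulations of \cite{PTV}, no wave is observed for a choice of parameters with $\cb>c_B/2$. This is consistent with Theorem~\ref{th:exist}. Those simulations use $\psi(n)\ge1$ for all $n>0$, whereas the existence theorems, there and here, assume that $\psi$ is continuous with $\psi(0)=0$. If $c''\ge c$ and $c$ is bounded, then $c+c'\le0$, so that $c(0)\le c_B/2$ for $\beta=1$. For such a consumption the condition $\cb<c_B/2$ is indeed necessary.
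\end{remark}

\subsection{Three technical lemmas}\label{sec:tech}

Here $c_B>\cb$, $\beta$ and $\Psi$ are fixed. We use two elementary observations.

First, as long as $n$ increases, we have $J(y)\le n(y)\int_0^yG(c)^+$. Consequently
\begin{equation}\label{slope}
p'(y)\ge\sg-\int_0^yG(c)^+\qquad\hbox{as long as the right-hand side is positive.}
\end{equation}
If $G(c_B)\le K$, every trajectory therefore satisfies
\begin{equation}\label{P}
p'\ge\sg/2\quad\hbox{on }(0,\min(Y,\tau\sg)),\qquad\hbox{where }\tau=\frac1{4K}.
\end{equation}
Second, suppose that $n\ge1$ and $c\ge\cb$ on a subinterval of $(0,Y)$. On this interval $c''\ge\kappa(1)$, $c'<0$ and $c\le c_B$. So its length is at most
\begin{equation}\label{W}
W=\sqrt{2D/\kappa(1)} .
\end{equation}

\begin{lemma}\label{lem:est}
Let $\gamma_0\in(0,1]$ and $K>0$, and let $G_1$ satisfy \eqref{hypG}. There are constants $0<\sg_-<\sg_+$ and $0<q_-<q_+$, with $\beta q_+<D$, which have the following property. Let $\gamma\in[\gamma_0,\infty)$, and let $G$ satisfy \eqref{hypG}, $G(c_B)\le K$, and $|G|\ge|G_1|$ away from $\cb$. Then, for every trajectory:
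\begin{itemize}
\item[\rm(i)] if $\sg\ge\sg_+$, then $n(Y)>0$;
\item[\rm(ii)] if $\sg\le\sg_+$ and $q\ge q_+$, then $v(Y)>0$;
\item[\rm(iii)] if $q\le q_+$, and if $\sg\le\sg_-$ or $q\le q_-$, then $J(Y)>0$.
\end{itemize}
In particular, every wave has $(\sg,q)\in Q=[\sg_-,\sg_+]\times[q_-,q_+]$. When $\beta=0$, the assumption $G(c_B)\le K$ can be dropped for the trajectories which satisfy \eqref{P}.
\end{lemma}

\begin{proof}
(i) Suppose that $n(Y)=0$. By \eqref{P}, $Y>\tau\sg$. Moreover $c\ge\cb$ on $(0,\tau\sg)$. Otherwise $Z>0$ at the point where $c=\cb$, and by \eqref{Z} the density would increase up to $Y$. On $(\tau\sg/2,\tau\sg)$ we have $p\ge\tau\sg^2/4$. By \eqref{W}, either $\tau\sg^2/4<1$ or $\tau\sg/2\le W$. It suffices to take $\sg_+>\max(2/\sqrt\tau,\,2W/\tau)$.

(ii) By \eqref{easy}, $n\le N:=\max(1,\sg_+)^{1/\gamma_0}$ for $y\le1$. Let $\Lambda$ be the maximum of $\Psi$ on $[0,N]\times[0,c_B]$. Then
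\begin{equation}\label{vlow}
v(y)\ge q-\Lambda y\qquad\hbox{for }0\le y\le\min(1,Y).
\end{equation}
If $\beta=0$, we take $q_+=\Lambda+c_B$. Either $Y\le1$, or $c(1)\le0$ and $v$ is constant on $[1,Y)$. In both cases $v(Y)\ge c_B$.

If $\beta>0$, we set $q_0=D/(2\beta)$ and $y_0=\min(1,q_0/(2\Lambda))$. Let $q\ge q_0$ be such that $s:=c(0)-\cb=D-\beta q$ is at most $q_0y_0/4$. By \eqref{vlow}, $v\ge q_0/2$ up to $\min(y_0,Y)$, so we may assume that $Y>y_0$. Then $c$ reaches $\cb$ at a point $\ell\le2s/q_0$, and $c(y_0)\le\cb-q_0y_0/4$. Since $J>0$ on $(0,Y)$,
$$
|G_1(\cb-q_0y_0/4)|\int_{y_0}^Yn\le J(y_0)\le J(\ell)\le\frac{2KNs}{q_0}.
$$
Together with $P'\le\sg_+n$, this bounds $P$ on $(0,Y)$. It also bounds $n$, since $n^{\gamma+1}\le(1+1/\gamma_0)P$. Thus $\Psi(n,c)\le Cn$ and $v(Y)\ge q_0/2-C's$, with constants independent of $\gamma,G,\sg,q$. It remains to take $q_+$ close enough to $D/\beta$.

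(iii) Let $q\le q_+$ and suppose that $J(Y)=0$. Set
$$
s_0=(D-\beta q_+)/2,\qquad g=G_1(\cb+s_0)>0,\qquad \ell_0=s_0/q .
$$
By \eqref{easy}, $c\ge\cb+s_0$ up to $\min(\ell_0,Y)$. Since $J(Y)=0$, the function $c$ goes below $\cb$, and so $Y>\ell_0$.

We first bound $t=\ell_0/(\tau\sg)$. Assume that $t>1$, and let $M(y)=\int_0^y(y-z)n(z)\,dz$. On $(0,\ell_0)$ we have $J\ge gM'$, and therefore
$$
0\le P=\sg M'-\int_0^yJ\le\sg M'-gM .
$$
Hence $M(\ell_0)\ge e^{g\tau(t-1)}M(\tau\sg)$. On the other hand, $n\le(\sg y)^{1/\gamma}$ everywhere and $n\ge(\sg y/2)^{1/\gamma}$ on $(0,\tau\sg)$. We obtain
$$
e^{g\tau(t-1)}\le\frac{M(\ell_0)}{M(\tau\sg)}\le2^{1/\gamma_0}\,t^{2+1/\gamma_0}.
$$
So in all cases $t\le C_0$, where $C_0\ge1$ depends only on $g\tau$ and $\gamma_0$. If we choose $\sg_-$ smaller than $\sg_+$ and than $s_0/(C_0\tau q_+)$, we get $\sg>\sg_-$.

Now let $y_1=\min(\tau\sg_-,s_0/q_+)<Y$. On $(y_1/2,y_1)$ we have $c\ge\cb$ and, by \eqref{P}, $n\ge\theta:=\min(1,\sg_-y_1/4)^{1/\gamma_0}$. Thus $q\ge\int_0^Y\Psi(n,c)\ge\kappa(\theta)y_1/2$. We choose $q_-$ smaller than this number and than $q_+$.

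For $\beta=0$, the constant $K$ has only been used through \eqref{P}. This proves the last statement.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\gamma<\infty$ and let $G$ be locally Lipschitz. For each $(\sg,q)\in Q$ there is a unique trajectory, and its exit value is continuous on $Q$.
\end{lemma}

\begin{proof}
With $p(y)=y\pi(y)$, the system \eqref{IVP} is equivalent near $0$ to
\begin{align*}
\pi(y)&=\sg-\frac1y\int_0^y\!\int_0^tG(c(z))\Big(\frac{z\pi(z)}{t\pi(t)}\Big)^{1/\gamma}dz\,dt,\\
c(y)&=c_B-\beta q-qy+\int_0^y(y-z)\,\Psi\big((z\pi(z))^{1/\gamma},c(z)\big)\,dz .
\end{align*}
Consider the continuous pairs on $[0,y_0]$ with $\sg_-/2\le\pi\le2\sg_+$ and $0\le c\le c_B+1$. For $y_0$ small, the right-hand side is a contraction of this set, uniformly in $(\sg,q)\in Q$. Reducing $y_0$, we also have $n,J,v>0$ on $(0,y_0]$. Beyond $y_0$, the system is regular as long as $n>0$. This gives existence, uniqueness, and continuous dependence on compact subintervals of $(0,Y)$.

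Fix a point of $Q$, with exit point $Y_0$ and exit value $E_0$. By \eqref{exit} there are three cases.

\smallskip\noindent$\bullet$ {\em $Y_0<\infty$ and $n(Y_0)>0$.} The solution extends beyond $Y_0$. If $J(Y_0)=0$, then $c(Y_0)<\cb$, so $J'(Y_0)<0$. If $v(Y_0)=0$, then $c(Y_0)>0$, since otherwise $c$ would be constant by uniqueness for its equation. So $v'(Y_0)<0$. The exit is thus transversal, and $Y$ and $E$ are continuous at this point.

\smallskip\noindent$\bullet$ {\em $Y_0<\infty$, $n(Y_0)=0$ and $J(Y_0)=2j>0$.} Take $y_1<Y_0$ close to $Y_0$. For nearby parameters, $Y>y_1$ and $(n,J,v)(y_1)$ is as close to $E_0$ as we wish. As long as $J\ge j$ and $n\le n(y_1)$, we have $p'\le\sg_+-j/n(y_1)\le-1$. This lasts over a length at most $p(y_1)$, on which $J$ and $v$ vary by $O(p(y_1)n(y_1))$. Hence these inequalities persist up to $Y$, and $E$ is close to $E_0$.

\smallskip\noindent$\bullet$ {\em $Y_0=\infty$.} There is $g>0$ such that $G(c(y))<-2g$ for large $y$. Take $y_1$ large. For nearby parameters, $Y>y_1$, $(n,J,v)(y_1)$ is close to $E_0=(0,0,v(\infty))$, and $G(c)\le-g$ on $(y_1,Y)$. Then $J$ decreases on this interval, and $\int_{y_1}^Yn\le J(y_1)/g$ is small. By \eqref{easy}, $P$ remains small. Since $\Psi(n,c)\le Cn$, the variation of $v$ is small too. Again $E$ is close to $E_0$.
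\end{proof}

\begin{lemma}\label{lem:comp}
Let $\gamma_k\in(0,\infty)$ tend to $\gamma\in(0,\infty]$. Let $G_k$ and $G$ satisfy \eqref{hypG}, with $|G_1|\le|G_k|\le|G|$ and $G_k\to G$ at the points of continuity of $G$. Let $(\sg_k,n_k,p_k,c_k)$ be a wave for $(\gamma_k,G_k)$. Then a subsequence converges to a wave for $(\gamma,G)$. The convergence is locally uniform for $p_k$ and $c_k$, and pointwise for $n_k$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:est} with $K=\max(G(c_B),|G(0)|)$ and $\gamma_0=\min(1,\inf\gamma_k)$. It gives $(\sg_k,q_k)\in Q$. The maximum of $p_k$ is reached in the region where $c_k>\cb$, and $p_k'\le\sg_+$. By \eqref{W}, it follows that
$$
\max p_k\le1+\sg_+W .
$$
The functions $n_k$ are therefore uniformly bounded. Each of them increases and then decreases, so they have uniformly bounded variation. By \eqref{TW}, $J_k$ and $P_k$ are locally uniformly Lipschitz, and $c_k$ is bounded in $W^{2,\infty}$.

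By the theorems of Helly and Ascoli, along a subsequence, $\sg_k\to\sg>0$, $n_k\to n$ pointwise, $(J_k,P_k)\to(J,P)$ locally uniformly, and $c_k\to c$ in $C^1_{\rm loc}([0,\infty))$. Then $p_k$ also converges locally uniformly, and the limit satisfies \eqref{law}. Indeed, if $\gamma=\infty$, then $p_k-P_k\to0$, and $n=\lim p_k^{1/\gamma_k}$ is at most $1$, with equality where $p>0$. The equation for $c$, its boundary condition, and the identity $\sg n-P'=J$ pass to the limit.

Let us show that $n>0$. By \eqref{P}, $n>0$ near $0$, and $J_k(y_1)$ is bounded below by a positive constant for a fixed small $y_1$. Before the maximum of $n_k$, the function $J_k$ increases. After it, $\sg_kn_k\le J_k$, so that $J_k'\ge-KJ_k/\sg_-$. Hence $J>0$ on $[y_1,\infty)$. If $n(y_2)=0$ for some $y_2>0$, the shape of the $n_k$ implies that $n=0$ on $[y_2,\infty)$. Then $P=0$ and $J=0$ there, a contradiction.

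As in Lemma~\ref{lem:shape}(a), we deduce that $c>0$ and $c'<0$. Since $G$ has at most countably many jumps, $G_k(c_k)\to G(c)$ almost everywhere. Thus $J=\int_0^ynG(c)$.

Finally, $n$ has a limit $n_\infty$ at infinity, and $\Psi(n_\infty,c(\infty))=0$ because $c$ is bounded. If $n_\infty>0$, then $c(\infty)=0$ and $J\to-\infty$, which is false. So $n_\infty=0$.
\end{proof}

\section{Uniqueness and speed of the Hele-Shaw wave}\label{sec:HS}

We now assume that the consumption is monotone:
\begin{equation}\label{mono}
\Psi\ \hbox{ is nondecreasing in }n,\quad\hbox{and increasing in }c\ \hbox{ when }n>0 .
\end{equation}
This holds for $\psi(n)c$ with $\psi$ nondecreasing, and for the Michaelis--Menten law $nc/(1+c)$. The next result gives, for general nonlinearities, the qualitative properties which were computed in \cite{PTV} on the piecewise constant example.

\begin{theorem}\label{th:unique}
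Assume \eqref{hypG}, \eqref{hypPsi} and \eqref{mono}, and let $c_B>\cb$ and $\beta\ge0$. For $\gamma=\infty$ there is exactly one wave. Its speed is strictly increasing in $c_B$ and strictly decreasing in $\beta$. In particular $\sg_{vivo}<\sg_{vitro}$. Any family of waves with finite exponents $\gamma\to\infty$ converges to this wave, in the sense of Lemma~\ref{lem:comp}.
\end{theorem}

\begin{proof}
Consider two Hele-Shaw waves, indexed by $i=1,2$, with the same $G$ and $\Psi$ but possibly different values of $(c_B,\beta)$. Put $q_i=-c_i'(0)$. We prove that either they coincide or, after exchanging the indices if necessary,
\begin{equation}\label{order}
c_1(0)<c_2(0),\qquad q_1<q_2,\qquad\sg_1<\sg_2 .
\end{equation}
Since $c_B=c(0)+\beta q$, uniqueness and both monotonicity statements follow. The convergence is then a consequence of Lemma~\ref{lem:comp}.

Let $d=c_2-c_1$ and $\rho=\min(R_1,R_2)$. On $[0,\rho]$, the function $d''=\Psi(1,c_2)-\Psi(1,c_1)$ has the sign of $d$.

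\step{Step 1. Comparison in the proliferative rim.}
We claim that if $d\ge0$ on $[0,\rho]$, then $R_1\le R_2$ and $\sg_1\le\sg_2$, and that $\sg_1<\sg_2$ if $d>0$ on $(0,\rho)$.

By \eqref{rim}, $\int_0^{R_i}yG(c_i)\,dy=0$. If $R_2<R_1$, then $\int_0^{R_2}yG(c_1)\,dy\le0$. This implies $R_2>\ell_1$, and then $\int_0^{R_1}yG(c_1)\,dy<0$, a contradiction. So $R_1\le R_2$, and
$$
0\le p_2(R_1)-p_1(R_1)=(\sg_2-\sg_1)R_1-\int_0^{R_1}(R_1-y)\big(G(c_2)-G(c_1)\big)\,dy .
$$
The integrand is nonnegative. If $d>0$ on $(0,\rho)$, it is positive just after $\ell_1$. The claim follows.

\step{Step 2. Comparison in the necrotic core.}
We claim that the following conditions cannot all hold:
\begin{equation}\label{forbid}
R_1\le R_2,\qquad\sg_1\le\sg_2,\qquad d(R_1)\ge0,\qquad d'(R_1)>0 .
\end{equation}
Suppose that they do. On $[R_1,R_2]$ we have $n_1\le1=n_2$. Beyond $R_2$, and as long as $d\ge0$, we have $G(c_1)/\sg_1\le G(c_2)/\sg_2<0$. By \eqref{tail}, $n_1\le n_2$ as long as $d\ge0$, and then $d''\ge0$ by \eqref{mono}. Thus $d'\ge d'(R_1)>0$ on all of $[R_1,\infty)$. This is impossible, since $d$ is bounded.

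\step{Step 3. The data at the front.}
Suppose first that $d(0)=d'(0)=0$. Then $d=0$ on $[0,\rho]$, and Step 1 gives $R_1=R_2$ and $\sg_1=\sg_2$. In the necrotic core we use $c$ as the independent variable. With $v=-c'>0$,
$$
\frac{dn}{dc}=-\frac{nG(c)}{\sg v},\qquad\frac{dv}{dc}=\frac{\Psi(n,c)}{v}.
$$
The right-hand side is measurable in $c$, and locally Lipschitz in $(n,v)$ uniformly in $c$. The solution is therefore unique, and the two waves coincide.

Suppose next that $d(0)\ge0$ and $d'(0)\ge0$, not both zero. Then $d>0$ and $d'>0$ on $(0,\rho]$. Step 1 gives \eqref{forbid}, which is impossible. By symmetry, the only remaining case is $d(0)>0$ and $d'(0)<0$. These are the first two inequalities of \eqref{order}.

If $d>0$ on $[0,\rho)$, the third one follows from Step 1. Otherwise $d$ has a first zero $y_0<\rho$, and $d<0$, $d'<0$ on $(y_0,\rho]$. Assume that $\sg_1\ge\sg_2$. Step 2, with the indices exchanged, shows that $R_1<R_2$. The function $w=p_1-p_2$ satisfies $w(0)=0$ and $w'(0)\ge0$. It is convex on $[0,y_0]$ and concave on $[y_0,R_1]$. Since $w(y_0)\ge0>w(R_1)$, we get $w'(R_1)<0$, that is, $p_2'(R_1)>0$. But $c_2(R_1)<c_1(R_1)<\cb$, so $p_2$ is convex on $[R_1,R_2]$, and $p_2'(R_1)\le p_2'(R_2^-)=0$. This contradiction proves \eqref{order}.
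\end{proof}

\section{Multiple traveling waves for finite $\gamma$}\label{sec:multi}

\subsection{Two waves with different speeds}

One may expect Theorem~\ref{th:unique} to hold for finite $\gamma$ as well, since the sharp wave of the scalar equation is unique \cite{SM}. This is not so. For finite $\gamma$, a population of very low density can build up pressure. It consumes almost nothing, so it can exploit a large growth rate at concentrations close to $c_B$, which has little effect on a dense tumor.

\begin{theorem}\label{th:multi}
Let $\gamma\in(0,\infty)$, $\beta\ge0$ and $c_B>\cb$, and let $\Psi$ satisfy \eqref{hypPsi}. Let $G_0\in C^1([0,\infty))$ satisfy $G_0'>0$ and $G_0(\cb)=0$. There is a constant $\sg_+$ with the following property. For all $\sg>0$ and $\varepsilon\in(0,D)$, there exists $G\in C^1([0,\infty))$, with $G'>0$ and $G=G_0$ on $[0,c_B-\varepsilon]$, which admits two distinct waves: one of speed $\sg$, and one of speed at most $\sg_+$.
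\end{theorem}

For $\sg>\sg_+$ the two speeds are different. The theorem applies, for instance, to $\Psi=nc$ and $G_0=c-\cb$, both {\it in vitro} and {\it in vivo}.

\begin{proof}
Let $K=\max_{[0,c_B+1]}|G_0|$ and $G_1=\min(G_0,G_0(\cb+D/2))$. Let $Q$ be the corresponding rectangle of Lemma~\ref{lem:est}, with $\gamma_0=\min(1,\gamma)$. With $\Lambda$ as in \eqref{vlow}, set $y_0=\min(1,q_-/(2\Lambda))$. We may reduce $\varepsilon$, so we assume that
\begin{equation}\label{eps}
\varepsilon<\min\Big(\frac D2,\ \frac{q_-y_0}2,\ \frac{\sg_-q_-}{16K}\Big),\qquad\hbox{and}\qquad\varepsilon\le\beta q_-\ \hbox{ if }\beta>0 .
\end{equation}
In Steps 1--3 we build a profile of speed $\sg$, and we read off $G$ from it. We use a variable $x$ which increases towards the front. A positive pressure profile solves $-\sg n'-(np')'=ng$ with the growth rate
\begin{equation}\label{g}
g=-p''+F(p,p'),\qquad F(p,z)=-\frac{z(\sg+z)}{\gamma p}.
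\end{equation}

\step{Step 1. A small tail and a parabolic front.}
For $\theta>0$ small, let $(n,c)$ be the solution given by Lemma~\ref{lem:small} below. Let $I=[x_-,x_+]$, where $c(x_-)=c_B-\varepsilon/2$ and $c(x_+)=c_B+1/2$. For $\xi\in I$ we set
$$
b=\frac{\sg^2-p'(\xi)^2}{2p(\xi)},\qquad h=\frac{\sg+p'(\xi)}{b}.
$$
Since $|p'|\le\sg/2$ and $p\le\theta^\gamma$, we have
\begin{equation}\label{bh}
b\ge\frac{3\sg^2}{8\theta^\gamma},\qquad 0<bh\le\frac{3\sg}2 .
\end{equation}
Define $p_\xi=p$ on $(-\infty,\xi]$, and
$$
p_\xi=\sg y-\frac b2y^2,\qquad y=\xi+h-x,\qquad\hbox{for }x\in[\xi,\xi+h].
$$
The choice of $b$ and $h$ makes $p_\xi$ of class $C^1$. It is positive before $\xi+h$, and bounded by $4\theta^\gamma/3$. Its growth rate $g_\xi$ equals $G_0(c(x))$ for $x<\xi$, and
$$
g_\xi=b+\frac b\gamma\;\frac{\sg-by}{\sg-by/2}\qquad\hbox{for }\xi<x\le\xi+h .
$$
On both sides of $\xi$, the function $g_\xi$ is $C^1$ and has a positive derivative in $x$. At the front it equals $b(1+1/\gamma)$. By \eqref{g} and the bounds of Lemma~\ref{lem:small},
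$$
g_\xi(\xi^+)=b-\frac{n'(\xi)}{n(\xi)}\big(\sg+p'(\xi)\big)\ge b-3K .
$$
For $\theta$ small this is larger than $K\ge g_\xi(\xi^-)$. So the jump of $g_\xi$ at $\xi$ is upward.

\step{Step 2. Smoothing the jump.}
Fix $r>0$ with $2r<\min_Ih$ and $c(x_--r)>c_B-\varepsilon$. Let $\chi$ be a smooth cutoff function, supported in $(-r,r)$ and equal to $1$ near $[-r/2,r/2]$. Let $\omega_\delta\ge0$ be a standard mollifier, and set
$$
\tilde p=p_\xi+\chi(\cdot-\xi)\,(\omega_\delta*p_\xi-p_\xi).
$$
For $\delta$ small, $\tilde p$ is positive before $\xi+h$ and of class $C^3$. Let $\tilde g$ be its growth rate. We claim that $\tilde g'>0$ for $\delta$ small, uniformly in $\xi\in I$.

For $|x-\xi|\ge r/2$ this holds because $\tilde p-p_\xi\to0$ in $C^3$. For $|x-\xi|\le r/2$ we have
$$
\tilde g'=\omega_\delta*g_\xi'+\Big[\big(F(\tilde p,\tilde p')\big)'-\omega_\delta*\big(F(p_\xi,p_\xi')\big)'\Big].
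$$
By Step 1, the measure $g_\xi'$ is bounded below by a positive constant on $(\xi-r,\xi+r)$, and so the first term is bounded below by the same constant. Next, $(F(p,p'))'=F_p\,p'+F_z\,p''$ is affine in $p''$, with coefficients which are continuous functions of $(p,p')$. Since $p_\xi''$ is bounded, the bracket tends to $0$ uniformly. All the bounds are uniform on the compact set $I$. This proves the claim, and we fix such a $\delta$, small enough that $\tilde p\le2\theta^\gamma$.

\step{Step 3. The wave of speed $\sg$.}
Let $\tilde n=\tilde p^{1/\gamma}$. Let $\tilde c$ be the solution of $\tilde c''=\Psi(\tilde n,\tilde c)$ which coincides with $c$ on $(-\infty,\xi-r]$. Put
$$
q_*(\xi)=\tilde c'(\xi+h),\qquad B(\xi)=\tilde c(\xi+h)+\beta q_*(\xi).
$$
The function $B$ is continuous on $I$. As $\theta\to0$, the quantities $\tilde n$, $c'$ and $h+r$ tend to $0$ uniformly. Hence $q_*\to0$ and $B(\xi)-c(\xi)\to0$, uniformly on $I$. For $\theta$ small we thus have $B(x_-)<c_B<B(x_+)$ and
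\begin{equation}\label{qstar}
q_*<q_-,\qquad 3\sg(1+1/\gamma)\,q_*\le\sg_-q_-/16 .
\end{equation}
We choose $\xi$ with $B(\xi)=c_B$.

Since $\tilde c'>0$, the formula $G(\tilde c(x))=\tilde g(x)$ defines a $C^1$ function with positive derivative on the range of $\tilde c$. It agrees with $G_0$ below $c(\xi-r)$, which is larger than $c_B-\varepsilon$. We extend it by $G_0$ for smaller values of $c$, and as a $C^1$ function with positive derivative for larger ones.

In the variable $y=\xi+h-x$, the triple $(\tilde n,\tilde p,\tilde c)$ is then a wave of speed $\sg$ for $G$, with flux $q_*<q_-$. Moreover, if $\beta=0$, then \eqref{eps}, \eqref{bh} and \eqref{qstar} give
\begin{equation}\label{area}
\int_{c_B-\varepsilon}^{c_B}G(s)\,ds\le K\varepsilon+\int_{\xi-r}^{\xi+h}\tilde g\,\tilde c'\,dx\le K\varepsilon+2hb(1+1/\gamma)\,q_*\le\frac{\sg_-q_-}8 .
\end{equation}

\step{Step 4. A second wave.}
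It suffices to find a wave for $G$ whose parameters $(\sg',q)$ lie in $Q$. It will differ from the first one because $q\ge q_->q_*$.

If $\beta>0$, take a wave for $G_0$. Its parameters lie in $Q$, so $c\le c_B-\beta q_-\le c_B-\varepsilon$. It is therefore also a wave for $G$.

If $\beta=0$, consider the trajectory for $G$ with parameters $(\sg',q)\in Q$. By \eqref{vlow}, $v\ge q_-/2$ up to $\min(y_0,Y)$. By \eqref{eps}, the region where $c>c_B-\varepsilon$ is contained in this interval. Using \eqref{area}, we find
$$
\int_0^yG(c)^+\le\frac2{q_-}\int_{c_B-\varepsilon}^{c_B}G(s)\,ds+Ky\le\frac{\sg'}4+Ky .
$$
By \eqref{slope}, this trajectory satisfies \eqref{P} with the same $K$. Since $|G|\ge|G_1|$, the last statement of Lemma~\ref{lem:est} applies on $Q$. Step 2 of the proof of Theorem~\ref{th:exist} then gives the required wave.
\end{proof}

\subsection{A technical lemma}

It remains to construct the tail used in Step 1.

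\begin{lemma}\label{lem:small}
Let $\sg>0$, and let $\gamma,\Psi,G_0,K$ be as above. For every small $\theta>0$, the system
$$
-\sg n'-(np')'=nG_0(c),\qquad c''=\Psi(n,c),\qquad p=n^\gamma,
$$
has a solution on an interval $(-\infty,X]$, with $n\in C^3$, $n(-\infty)=0$ and $c(X)=c_B+1$, such that
$$
0<n\le\theta,\qquad|n'|\le\frac{2K}\sg\,n,\qquad|p'|\le\frac\sg2,\qquad c>0,\qquad0<c'\le C\sqrt\theta .
$$
The constant $C$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Let $\theta\le1$ satisfy $4\gamma(\gamma+1)K\theta^\gamma<\sg^2$. Let $L$ be a Lipschitz constant of $\Psi$ on $[0,1]\times[0,c_B+1]$. The function $k=n'/n$ satisfies
$$
\gamma p\,k'=-G_0(c)-\sg k-\gamma(\gamma+1)p\,k^2 .
$$
As long as $n\le\theta$ and $0\le c\le c_B+1$, the right-hand side is negative at $k=2K/\sg$ and positive at $k=-2K/\sg$. So the strip $|k|\le2K/\sg$ is forward invariant. In this strip $|p'|=\gamma p|k|\le\sg/2$, and the flux $J=n(\sg+p')$ satisfies
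\begin{equation}\label{flux}
\frac\sg2\,n\le J\le\frac{3\sg}2\,n,\qquad J'=-nG_0(c).
\end{equation}

We start from the data $n=\delta<\theta/6$, $k=0$, $c=a\in(\cb/2,\cb)$, $c'=0$. For $n$ to go from $\theta/6$ to $\theta/3$, it must stay between these values over a length at least $\sg\log2/(2K)$. If this happens while $c\le\cb$, then $c''$ is bounded below on that interval by the minimum of $\Psi$ on $[\theta/6,\theta/3]\times[\cb/2,\cb]$. In that case $c$ increases by at least a positive amount which is independent of $a$ and $\delta$. We fix $a$ so close to $\cb$ that this is impossible. Then $n<\theta/3$ as long as $c\le\cb$.

Afterwards $J$ decreases, and \eqref{flux} gives $n<\theta$. The solution thus exists until the convex increasing function $c$ reaches $c_B+1$. From $c''\le L\theta$ we get $(c')^2\le2L\theta(c_B+1)$.

We now let $\delta\to0$. Translate the solution so that $c(0)=(a+\cb)/2$, and call $x_\delta<0$ its starting point. Let $\mu=2|G_0(c(0))|/(3\sg)$. On $[x_\delta,0]$, \eqref{flux} gives $J'\ge\mu J$, and hence $n(x)\le3n(0)e^{\mu x}$. Integrating $c''\le Ln$, we find
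$$
c'(0)\le\frac{3Ln(0)}\mu,\qquad\frac{\cb-a}2\le\frac{3Ln(0)}{\mu^2}.
$$
So $n(0)$ is bounded below independently of $\delta$. Since $|k|\le2K/\sg$, it follows that $x_\delta\to-\infty$, and that $n$ is bounded below on compact sets, uniformly in $\delta$. In particular $c'(0)$ is bounded below, so the points where $c=c_B+1$ remain bounded.

A subsequence therefore converges to a solution on an interval $(-\infty,X]$ which satisfies the same bounds. It has $n(-\infty)=0$ and $c\ge a$. Since $c''>0$ and $c'\ge0$, we have $c'>0$. Finally $n\in C^3$, because $G_0\in C^1$.
\end{proof}

\section{Conclusions and perspectives}

The existence of an invading front with a necrotic core depends on a single inequality: the nutrient supply must exceed the level at which cells start to multiply. This criterion is the same for all pressure exponents, for both nutrient models, and for all nonlinearities satisfying \eqref{hypG}--\eqref{hypPsi}. Uniqueness, on the other hand, separates the two descriptions of the tumor. For a monotone consumption, the Hele-Shaw model has one wave, whereas the compressible model may have several, however large the finite exponent is.

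The growth rate of Theorem~\ref{th:multi} depends on $\gamma$ and is very steep near $c_B$. We have not decided whether the wave is unique for a fixed smooth $G$ and large $\gamma$, or for a linear $G$ and arbitrary $\gamma$. We have not studied stability either. When several waves coexist, it would be interesting to know which of them attracts compactly supported initial data. The waves constructed here also provide base states for extending the analysis of transversal instabilities in \cite{FTXZ,FHLZ} to tumors with a necrotic core.

\end{document}
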